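\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[inline]{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[left=1.2in,top=1in,right=1.2in,bottom=1in]{geometry}

\DeclareMathOperator{\cpl}{Cpl}
\DeclareMathOperator{\cplbc}{Cpl_{bc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\AWC}{\mathcal{AW}_{\mathrm{CM}}}
\newcommand{\SL}{\mathcal{S}_L}
\newcommand{\SLb}{\mathcal{S}_L^{\mathrm b}}
\newcommand{\Sp}{\mathbb{S}_+}
\newcommand{\Wie}{\mathbb{W}}
\newcommand{\ep}{\varepsilon}
\newlist{anumerate}{enumerate}{1}
\setlist[anumerate,1]{label=(\alph*)}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
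\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A square-root law for adapted Wasserstein distances\\ in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For processes with finitely many time steps and Lipschitz kernels, Blanchet, Larsson, Park and Wiesel bounded the adapted Wasserstein distance $\AW_1$ by a multiple of $\sqrt{\W_1}$. Their constant diverges with the number of steps, and for diffusions only a topological comparison was known. We prove that $\W_2\le\AW_2\le C\sqrt{\W_2}$ for laws of stochastic differential equations whose coefficients are Lipschitz in space and $\frac12$-H\"older in time. The dimension is arbitrary, and the coefficients may be path-dependent, unbounded and degenerate. In the Markov case the distance between two-time marginals suffices. For bounded coefficients, $\AW_p\le C\W_1^{1/\max(p,2)}$. For the stronger adapted distance that compares drifts and martingale parts separately, the exponent is $1/3$. All these exponents are optimal.

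We also determine what $\W_2$ misses in the absence of regularity, and it is a single number. Arbitrary square-integrable It\^o processes converge to a pathwise unique solution of an equation in the stronger adapted distance if and only if they converge in $\W_2$ and their adapted distances to Wiener measure converge. Near an elliptic diffusion this becomes a two-sided estimate with an error of optimal order.

\medskip
\noindent\emph{Keywords:} adapted Wasserstein distance, bicausal transport, stochastic differential equations, Radon--Riesz property
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\C$ be the space of continuous paths $x:[0,1]\to\R^d$ with $x_0=0$, equipped with the supremum norm $\|\cdot\|$. For $1\le p<\infty$, the Wasserstein distance between two laws on $\C$ is
\[
\W_p(\mu,\nu):=\Big(\inf_{\pi\in\cpl(\mu,\nu)}\E_\pi\|X-Y\|^p\Big)^{1/p},
\]
where $\cpl(\mu,\nu)$ is the set of couplings and $(X,Y)$ is the canonical pair. This distance controls expectations of Lipschitz functionals of the path. It does not record when information becomes available, and so it does not control optimal stopping, hedging or utility maximization. Such problems are stable under adapted versions of the distance \cite{ABZ,BBBE}.

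\begin{df}
A coupling $\pi\in\cpl(\mu,\nu)$ is \emph{bicausal}, written $\pi\in\cplbc(\mu,\nu)$, if every martingale in the filtration of $X$ and every martingale in the filtration of $Y$ remains a martingale in their joint filtration. The \emph{adapted Wasserstein distance} is
\[
\AW_p(\mu,\nu):=\Big(\inf_{\pi\in\cplbc(\mu,\nu)}\E_\pi\|X-Y\|^p\Big)^{1/p}.
\]
\end{df}

This is equivalent to the usual definition by conditional independence \cite{ABZ}. Clearly $\W_p\le\AW_p$. No reverse inequality holds in general, even for Gaussian martingales.

\begin{ex}[Oscillating volatility]\label{ex:osc}
Let $\Wie$ be Wiener measure, and let $\nu_n$ be the law of $\int_0^\cdot\sigma_n\,dB$ with $\sigma_n(t)^2=1+\frac12\sin(2\pi nt)$. This is a Brownian motion under a time change within $1/n$ of the identity, so $\W_2(\nu_n,\Wie)\to0$. Under a bicausal coupling, $X-Y$ is a martingale with quadratic variation at least $\int_0^1(\sigma_n-1)^2dt$. This number is positive and independent of $n$, so $\AW_2(\nu_n,\Wie)\not\to0$.
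\end{ex}

Blanchet, Larsson, Park and Wiesel \cite{BLPW} asked on which sets of laws the inequality can be reversed explicitly. They gave an answer for processes with $T$ time steps. In particular they proved $\AW_1\le C\sqrt{\W_1}$ for laws on a bounded set with Lipschitz kernels. Their proof smooths both laws and passes through the total variation distance, as does the later work \cite{AHP} on smooth densities. The constants diverge as $T\to\infty$. The method also has no direct analogue in continuous time: diffusions with different quadratic variations are mutually singular, and they remain so after an independent Brownian motion is added. For the diffusion models of mathematical finance, the question has therefore stayed open.

\begin{tcolorbox}
Does $\W$ control $\AW$ at an explicit rate for diffusion processes? When it does not, what information is missing?
\end{tcolorbox}

We answer both parts.

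\subsection{\texorpdfstring{Bounding $\AW$ by $\W$}{Bounding AW by W}}

Consider laws of solutions of
\begin{equation}\label{eq:sde}
dX_t=b(t,X)\,dt+\sigma(t,X)\,dB_t,\qquad X_0=0,
\end{equation}
with coefficients that are Lipschitz in the stopped path and $\frac12$-H\"older in time. Example~\ref{ex:osc} shows that some regularity in time is needed. No ellipticity is assumed.

\begin{thm}[Special case of Theorems~\ref{thm:main} and~\ref{thm:W1}]
Any two such laws satisfy $\AW_2(\mu,\nu)\le C\sqrt{\W_2(\mu,\nu)}$. If the coefficients are bounded and their time regularity is uniform in the path, then
\[
\AW_1(\mu,\nu)\le\AW_2(\mu,\nu)\le C\sqrt{\W_1(\mu,\nu)}.
\]
The constant depends only on $d$ and on the bounds for the coefficients.
\end{thm}

The square root cannot be improved, even by a logarithmic factor. For Markov equations, the path-space distance $\W_2$ on the right can be replaced by distances between laws on $\R^{2d}$.

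The idea is to test the two laws against a functional built from the difference of their own coefficients. Take $d=1$, and suppose that the volatilities $\sigma,\sigma'$ of $\mu,\nu$ are of order one and differ by about $g$. The functional
\[
(\sigma_t^2-\sigma_t'^2)\Big(\frac{(X_{t+\delta}-X_t)^2}{\delta}-\sigma_t^2\Big)
\]
has mean $0$ under $\mu$ and mean of order $-g^2$ under $\nu$, up to errors of order $g\sqrt\delta$. Its Lipschitz constant is of order $1+g/\sqrt\delta$. Taking $\delta$ to be a small multiple of $g^2$ suggests $g^2\lesssim\W$.

Two difficulties remain. For degenerate matrices, the direction and the frequency of the test must depend on the past in a Lipschitz way. Also, the difference of the drifts can be as large as $\W^{1/3}$. Only its primitive is of order $\W^{1/2}$, and we show this by testing on all time scales.

\subsection{Comparison of topologies}

Now let $\nu$ be the law of any It\^o process, with drift $\beta$ and volatility $\rho$. Define its \emph{energy} by
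\begin{equation}\label{eq:J}
J(\nu):=\E_\nu\int_0^1\big(|\beta_t|^2+|\rho_t-I|^2\big)\,dt .
\end{equation}
This is the squared distance from $\nu$ to $\Wie$ for the adapted distance $\AWC$ of Definition~\ref{df:CM}, which compares drifts and martingale parts separately. Theorem~\ref{thm:RR} states that if pathwise uniqueness holds for the equation of $\mu$, then
\[
\AWC(\mu,\nu_n)\to0\qquad\Longleftrightarrow\qquad \W_2(\mu,\nu_n)\to0\ \text{ and }\ J(\nu_n)\to J(\mu).
\]
No continuity is required of any coefficient. This is the analogue of the Radon--Riesz theorem, by which weak convergence and convergence of norms give strong convergence. If $\mu$ is a regular elliptic diffusion, then $\AWC(\mu,\nu)^2$ is comparable to $J(\nu)-J(\mu)$ up to an error $\W_2(\mu,\nu)^{2/3}$ (Theorem~\ref{thm:pyth}). Thus the loss of energy seen in Example~\ref{ex:osc} is the only obstruction.

\subsection{Related work}

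In discrete time, the comparison of $\AW$ and $\W$ goes back to Eder's compactness criterion \cite{Eder}. The bounds of \cite{BLPW,AHP} build on the total variation estimate of Eckstein and Pammer \cite{EP}.

In continuous time, the closest result is that of Backhoff-Veraguas, K\"allblad and Robinson \cite{BKR}; see also Bion-Nadal and Talay \cite{BT}. They show that $\W_p$ and $\AW_p$ induce the same topology on laws of time-homogeneous Markov equations with uniformly Lipschitz coefficients. That result is qualitative, and Theorem~\ref{thm:main} gives a rate for it. Bayraktar and Lim \cite{BL}, extending Lassalle \cite{Las}, bound adapted distances by relative entropy, which is finite only when the volatilities agree. F\"ollmer \cite{Fol} obtains a related bound in terms of specific relative entropy. Bartl et al.\ \cite{BBPSZ} study a smaller distance in which bicausality is relaxed, and our upper bounds apply to it as well. We know of no earlier rate in terms of $\W$ for the bicausal distance between diffusions.

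Several tools are borrowed. The synchronous coupling is standard, and we verify its bicausality by the argument of \cite{CL,BL}. Lemma~\ref{lem:dir} is a form of a result of Goffin and Hoffman \cite{GH}. Cosines of rescaled increments were used to estimate volatility by Todorov and Tauchen \cite{TT}. The principle that strict convexity upgrades weak convergence is due to Visintin \cite{Vis}, and it appears for one-step transport problems in \cite{BJMP}. For martingales, $J$ is the martingale Benamou--Brenier functional of \cite{BBHK}. The use of pathwise uniqueness in Theorem~\ref{thm:RR} follows Gy\"ongy and Krylov \cite{GK}.

We treat only processes with continuous paths, and we do not track the dependence of constants on $d$.

\subsection{Organization of the paper}

Section~\ref{sec:bg} introduces the classes of laws and some preliminary facts. Section~\ref{sec:main} states the results. Sections~\ref{sec:pfbg} and~\ref{sec:pfmain} contain the corresponding proofs. Appendix~\ref{app:ex} constructs the examples that show optimality.

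\subsection{Notation}

We write $|\cdot|$ for the Euclidean and Frobenius norms, $\Sp$ for the symmetric positive semidefinite $d\times d$ matrices, and $x^t:=x_{\cdot\wedge t}$ for the stopped path. The canonical process on $\C$ is $X$, and $(\F_t)$ is its filtration. All filtrations are augmented in the usual way. A functional $\kappa(t,x)$ is often written $\kappa_t$. The law of $(X_s,X_t)$ under $\mu$ is $\mu_{s,t}$, and $\|\cdot\|_q$ is the $L^q$-norm of a random variable. We fix $L\ge1$. Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and $L$, and $C_p$ may also depend on $p$.

\section{Background}\label{sec:bg}

\subsection{It\^o laws}

Let $\I$ be the set of laws $\nu$ on $\C$ under which $X=\int_0^\cdot\beta^\nu_t\,dt+M^\nu$, where $M^\nu$ is a continuous $(\F_t)$-martingale with $d\langle M^\nu\rangle_t=(\rho^\nu_t)^2dt$. Here $\beta^\nu$ and $\rho^\nu$ are progressively measurable, $\rho^\nu$ takes values in $\Sp$, and we require
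\[
Q(\nu):=1+\E_\nu\int_0^1\big(|\beta^\nu_t|^2+|\rho^\nu_t|^2\big)\,dt<\infty .
\]
We drop the superscript $\nu$ when the law is clear. We say that $\mu\in\I$ is \emph{pathwise unique} if pathwise uniqueness holds for \eqref{eq:sde} with some versions $(b,\sigma)$ of $(\beta^\mu,\rho^\mu)$.

\begin{df}\label{df:CM}
For $\mu,\nu\in\I$ let $\AWC(\mu,\nu)^2:=\inf_{\pi\in\cplbc(\mu,\nu)}\cost(\pi)$, where
\[
\cost(\pi):=\E_\pi\Big[|M^\mu_1(X)-M^\nu_1(Y)|^2+\int_0^1|\beta^\mu_t(X)-\beta^\nu_t(Y)|^2dt\Big].
\]
\end{df}

The drifts are compared in the Cameron--Martin norm. Hence $\AWC$ dominates the quadratic semimartingale distance of \cite{BBBE}, which uses the variation norm instead.

\begin{prop}\label{prop:cpl}
Let $\mu,\nu\in\I$.
\begin{anumerate}
\item Every $\pi\in\cplbc(\mu,\nu)$ satisfies $\E_\pi\|X-Y\|^2\le5\cost(\pi)$ and
\[
\E_\pi\int_0^1\big(|\beta^\mu_t(X)-\beta^\nu_t(Y)|^2+|\rho^\mu_t(X)-\rho^\nu_t(Y)|^2\big)\,dt\le2\cost(\pi).
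\]
In particular $\AW_2\le\sqrt5\,\AWC$. For martingale laws, also $\AWC\le\AW_2$.
\item If $\mu$ is pathwise unique, there is a bicausal coupling, called \emph{synchronous}, in which $X$ solves \eqref{eq:sde} and $dY=\beta^\nu(Y)\,dt+\rho^\nu(Y)\,dB$ with the same Brownian motion $B$.
\item $J(\nu)=\AWC(\nu,\Wie)^2$.
\end{anumerate}
\end{prop}

\subsection{Regular coefficients}

\begin{df}
A functional $\kappa$ on $[0,1]\times\C$ is \emph{regular} if $|\kappa(0,0)|\le L$ and
\begin{equation}\label{eq:reg}
|\kappa(t,x)-\kappa(s,y)|\le L\|x^t-y^s\|+L(1+\|y^s\|)\sqrt{t-s}\qquad\text{for }s\le t,\ x,y\in\C .
\end{equation}
It is \emph{boundedly regular} if $|\kappa|\le L$ and \eqref{eq:reg} holds without the factor $1+\|y^s\|$. Let $\SL$ (respectively $\SLb$) be the set of laws of solutions of \eqref{eq:sde} with regular (respectively boundedly regular) $b$ and $\sigma$, where $\sigma$ takes values in $\Sp$. We call the coefficients \emph{Markov} if $b(t,x)$ and $\sigma(t,x)$ depend only on $(t,x_t)$.
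\end{df}

The restriction to $\Sp$ loses nothing. The Araki--Yamagami inequality \cite{AY} states that
\begin{equation}\label{eq:AY}
|(AA^\top)^{1/2}-(A'A'^\top)^{1/2}|\le\sqrt2\,|A-A'|
\end{equation}
for matrices $A,A'$ of the same size. So a general $\sigma$ can be replaced by $(\sigma\sigma^\top)^{1/2}$ at the price of a factor $\sqrt2$ in $L$.

Laws in $\SL$ belong to $\I$ and are pathwise unique. The standard moment estimates for Lipschitz equations give, for $\nu\in\SL$, regular $\kappa$ and $s\le t$,
\begin{equation}\label{eq:mom}
\E_\nu\|X\|^p\le C_p,\qquad
\E_\nu\big[\|X^t-X^s\|^2+|\kappa_t-\kappa_s|^2\,\big|\,\F_s\big]\le C(1+\|X^s\|)^2(t-s).
\end{equation}
The factor $(1+\|X^s\|)^2$ can be dropped if $\nu\in\SLb$ and $\kappa$ is boundedly regular.

\begin{prop}\label{prop:sync}
Let $\mu\in\SL$ have coefficients $(b,\sigma)$, and let $\nu\in\I$. Put $G_t:=\int_0^t(b_s-\beta^\nu_s)\,ds$ and $D(\nu|\mu):=\E_\nu\int_0^1(|b_t-\beta^\nu_t|^2+|\sigma_t-\rho^\nu_t|^2)\,dt$. Then, for $p\ge2$,
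\begin{gather}
\AW_p(\mu,\nu)^p\le C_p\,\E_\nu\Big[\|G\|^p+\Big(\int_0^1|\sigma_t-\rho^\nu_t|^2dt\Big)^{p/2}\Big],\label{eq:syncp}\\
c\,D(\nu|\mu)\le\AWC(\mu,\nu)^2\le C\,D(\nu|\mu).\label{eq:syncD}
\end{gather}
\end{prop}

Finally, the difference of two volatility matrices can always be detected in a single direction, however degenerate they are.

\begin{lem}\label{lem:dir}
For $A,A'\in\Sp$ there is a unit vector $v$ with $\big||Av|-|A'v|\big|\ge\dfrac{|A-A'|}{d(d+2)}$.
\end{lem}

\section{Main results}\label{sec:main}

\subsection{Bounds on adapted distances in terms of $\W_2$ and $\W_1$}\label{sec:bounds}

\begin{thm}[Square-root law]\label{thm:main}
For all $\mu,\nu\in\SL$,
\[
\AW_2(\mu,\nu)\le C\,\W_2(\mu,\nu)^{1/2}\qquad\text{and}\qquad\AWC(\mu,\nu)\le C\,\W_2(\mu,\nu)^{1/3}.
\]
If both equations have Markov coefficients, both bounds hold with $\W_2(\mu,\nu)$ replaced by $\sup_{s,t}\W_2(\mu_{s,t},\nu_{s,t})$.
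\end{thm}

\begin{thm}[Bounds in terms of $\W_1$]\label{thm:W1}
For all $\mu,\nu\in\SLb$ and $1\le p<\infty$,
\[
\AW_p(\mu,\nu)\le C_p\,\W_1(\mu,\nu)^{1/\max(p,2)}.
\]
\end{thm}

\begin{rmk}
Suppose that two models in $\SLb$ agree to within $\ep$ on the expectations of all $1$-Lipschitz payoffs. By Kantorovich--Rubinstein duality and Theorem~\ref{thm:W1}, they agree to within $O(\sqrt\ep)$ on every quantity that is Lipschitz for $\AW_1$ or $\AW_2$. This includes optimal stopping values with Lipschitz rewards \cite{ABZ}.
\end{rmk}

\subsection{Energy and adapted convergence}\label{sec:energy}

\begin{thm}[Radon--Riesz property]\label{thm:RR}
Let $\mu\in\I$ be pathwise unique, and let $(\nu_n)\subseteq\I$. Then $\AWC(\mu,\nu_n)\to0$ if and only if $\W_2(\mu,\nu_n)\to0$ and $J(\nu_n)\to J(\mu)$.
\end{thm}

For a martingale law, $J(\nu)=\E_\nu|X_1|^2+d-2\,\E_\nu\int_0^1\tr\rho_t\,dt$. Together with Proposition~\ref{prop:cpl}(a), this gives the following criterion for $\AW_2$.

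\begin{cor}
Let $\mu,\nu_n\in\I$ be martingale laws, with $\mu$ pathwise unique. Then $\AW_2(\mu,\nu_n)\to0$ if and only if $\W_2(\mu,\nu_n)\to0$ and $\E_{\nu_n}\int_0^1\tr\rho_t\,dt\to\E_\mu\int_0^1\tr\rho_t\,dt$.
\end{cor}

The quantitative version also needs no regularity of $\nu$.

\begin{thm}[Energy gap]\label{thm:pyth}
Let $\mu\in\SLb$ with $\sigma\ge L^{-1}I$. Every $\nu\in\I$ with $\W_2(\mu,\nu)\le1$ satisfies
\[
c\,\AWC(\mu,\nu)^2-C\,\W_2(\mu,\nu)^{2/3}\;\le\;J(\nu)-J(\mu)\;\le\;C\,\AWC(\mu,\nu)^2+C\,\W_2(\mu,\nu)^{2/3}.
\]
\end{thm}

\subsection{Optimality of the exponents}

\begin{prop}\label{prop:sharp}
Let $d=1$, $L=5$ and $\ep=n^{-1/2}$ for an integer $n\ge4$. The class $\SLb$ contains the following laws, all with $\sigma\ge1/2$.
\begin{anumerate}
\item Laws $\mu_\ep$ with $\AW_1(\mu_\ep,\Wie)\ge c\ep$ and $\W_p(\mu_\ep,\Wie)\le C_p\ep^2$ for every $p$.
\item Markov martingale laws $\mu_\ep$ with $\AW_2(\mu_\ep,\Wie)\ge c\ep$, while $\W_2(\mu_\ep,\Wie)\le C\ep^2\sqrt{\log n}$ and $\sup_{s,t}\W_2((\mu_\ep)_{s,t},\Wie_{s,t})\le C\ep^2$.
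\item Markov laws $\mu_\ep$ with $\AWC(\mu_\ep,\Wie)^2=J(\mu_\ep)=\ep^2/2$ and $\W_2(\mu_\ep,\Wie)\le\ep^3$.
\item Laws $\mu_R$, $R>0$, with $\AW_p(\mu_R,\Wie)/\W_1(\mu_R,\Wie)^\alpha\to\infty$ as $R\to\infty$, whenever $\alpha>1/p$.
\end{anumerate}
\end{prop}

So no exponent in Theorems~\ref{thm:main} and~\ref{thm:W1} can be increased. Taking $\mu=\mu_\ep$ and $\nu=\Wie$ in (c) shows the same for the exponent $2/3$ in Theorem~\ref{thm:pyth}.

\section{Proofs for Section~\ref{sec:bg}}\label{sec:pfbg}

\begin{proof}[Proof of Proposition~\ref{prop:cpl}]
(a) Under $\pi$, both $M^\mu(X)$ and $M^\nu(Y)$ are martingales in the joint filtration. Doob's inequality gives the first bound. By the Kunita--Watanabe inequality, their joint bracket has a density. We factor this density as $\binom{A}{A'}\binom{A}{A'}^\top$, where $AA^\top=(\rho^\mu)^2$ and $A'A'^\top=(\rho^\nu)^2$. Then
\begin{equation}\label{eq:bracket}
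\E_\pi|M^\mu_1(X)-M^\nu_1(Y)|^2=\E_\pi\int_0^1|A_t-A'_t|^2dt,
\end{equation}
and \eqref{eq:AY} gives the second bound. For martingale laws, $\cost(\pi)=\E_\pi|X_1-Y_1|^2$.

(b) Take $Y\sim\nu$ and an independent Brownian motion $\tilde B$, and let $\mathbb G$ be the filtration they generate. With $\rho^+$ the pseudo-inverse of $\rho^\nu(Y)$, the process $dB:=\rho^+dM^\nu+(I-\rho^+\rho^\nu)\,d\tilde B$ is a $\mathbb G$-Brownian motion, and $dM^\nu=\rho^\nu dB$. The same construction for $\mu$ gives a weak solution of \eqref{eq:sde}. By the Yamada--Watanabe theorem, uniqueness in law holds and there is a strong solution map $F$. Put $X:=F(B)$.

Martingales in the filtration of $Y$ are $\mathbb G$-martingales, by independence. Uniqueness in law implies that every martingale in the filtration of $X$ is a constant plus a stochastic integral against $M^\mu(X)=\int\sigma\,dB$ \cite[Theorem III.4.29]{JS}. Bounded martingales in that filtration, and hence all of them, are therefore $\mathbb G$-martingales. So the coupling is bicausal.

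(c) The synchronous coupling of $\Wie$ and $\nu$ has cost $J(\nu)$. Conversely, if $AA^\top=I$ and $A'A'^\top=\rho^2$, then $\tr(AA'^\top)\le\tr\rho$, because $\tr\rho$ is the trace norm of $A'$. Hence $|A-A'|^2\ge|I-\rho|^2$ in \eqref{eq:bracket}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sync}]
In the synchronous coupling,
\[
X-Y=\int_0^\cdot(b(X)-b(Y))\,dt+\int_0^\cdot(\sigma(X)-\sigma(Y))\,dB+G(Y)+\int_0^\cdot(\sigma-\rho^\nu)(Y)\,dB .
\]
The Burkholder--Davis--Gundy and Gronwall inequalities bound $\E\|X-Y\|^p$ by the right side of \eqref{eq:syncp}. In particular $\E\|X-Y\|^2\le CD(\nu|\mu)$. The cost of this coupling is at most $2D(\nu|\mu)+4L^2\E\|X-Y\|^2$, which gives the upper bound in \eqref{eq:syncD}. For any bicausal $\pi$, the Lipschitz property and Proposition~\ref{prop:cpl}(a) give $D(\nu|\mu)\le4\cost(\pi)+4L^2\E_\pi\|X-Y\|^2\le C\cost(\pi)$.
\end{proof}

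\begin{proof}[Proof of Lemma~\ref{lem:dir}]
Let $S:=A+A'$ and $\Delta:=A-A'\ne0$. Work in an orthonormal basis in which $S$ is diagonal, with entries $s_1,\dots,s_d$. Choose $i,j$ to maximize $m:=|\Delta_{ij}|$, so that $|\Delta|\le dm$. Positive semidefiniteness gives $m\le|A_{ij}|+|A'_{ij}|\le(s_i+s_j)/2$.

The $(i,j)$ entry of $A^2-A'^2=(S\Delta+\Delta S)/2$ has modulus $(s_i+s_j)m/2$. Hence some unit vector $v$ in the span of the $i$-th and $j$-th basis vectors satisfies $\big||Av|^2-|A'v|^2\big|\ge(s_i+s_j)m/2$. Moreover
\[
|Av|+|A'v|\le|Sv|+|\Delta v|\le(1+d/2)(s_i+s_j).
\]
Dividing, we obtain $\big||Av|-|A'v|\big|\ge m/(d+2)$.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{sec:pfmain}

\subsection{Proofs for Section~\ref{sec:bounds}}

Let $\mu$ and $\nu$ have coefficients $(b,\sigma)$ and $(b',\sigma')$. All four coefficients are functionals on $\C$, so each can be evaluated under either law. Put
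\[
h_t:=b_t-b'_t,\qquad G_t:=\int_0^th_s\,ds,\qquad g_t:=|\sigma_t-\sigma'_t|.
\]
Let $\Xi_t(x):=(x_t,b_t,b'_t,\sigma_t,\sigma'_t)$ and $Z_{s,t}(x,y):=|\Xi_s(x)-\Xi_s(y)|+|\Xi_t(x)-\Xi_t(y)|$. Note that $Z_{s,t}(x,y)\le C\|x-y\|$. We work in one of two settings.
\begin{itemize}
\item[(I)] $\mu,\nu\in\SL$ and $\Lambda(x):=1+\|x\|$. The number $\ep\in(0,1]$ is such that, for each pair $s,t$, some coupling of $\mu$ and $\nu$ satisfies $\|Z_{s,t}(X,Y)\|_2\le\ep$.
\item[(II)] $\mu,\nu\in\SLb$, $\Lambda:=1$ and $\ep:=\W_1(\mu,\nu)$.
\end{itemize}
In both settings we show that $\E_\nu\int_0^1g_t^2\,dt$ and $\E_\nu\|G\|^2$ are $O(\ep)$.

\subsubsection*{The volatility}

For pairs $P=(A,A')\in\Sp^2$ we use the distance $|P-\tilde P|:=|A-\tilde A|+|A'-\tilde A'|$. The gap $g(P):=|A-A'|$ is $1$-Lipschitz. We cover the set $\{g>0\}$ by balls of Whitney type and attach a direction and a frequency to each ball.

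\begin{lem}\label{lem:tents}
There are countably many $1$-Lipschitz functions $\chi_j:\Sp^2\to[0,\infty)$, numbers $\gamma_j,\ell_j>0$, signs $\iota_j$ and unit vectors $v_j$ with the following properties. Put $\varphi_j(u):=\ell_j\exp(-u^2/2\ell_j^2)$, and let $P=(A,A')$.
\begin{anumerate}
\item At most $C$ of the numbers $\chi_j(P)$ are nonzero, and $\sum_j\gamma_j\chi_j(P)\ge c\,g(P)^2$.
\item If $\chi_j(P)>0$, then $\chi_j(P)\le\gamma_j\le2g(P)$ and $\ell_j\le2(|A|+|A'|)$.
\item If $\chi_j(P)>0$, then $\iota_j\big(\varphi_j(|Av_j|)-\varphi_j(|A'v_j|)\big)\ge c\gamma_j$.
\end{anumerate}
\end{lem}

\begin{proof}
Let $\eta:=1/(2d(d+2))$. For each $n\in\mathbb Z$, choose a maximal $\eta2^{n-1}$-separated subset of the layer $\{2^n\le g<2^{n+1}\}$. Enumerate all the chosen points as $P_j=(A_j,A'_j)$, and put
\[
\gamma_j:=g(P_j),\qquad \chi_j(P):=(\eta\gamma_j-|P-P_j|)_+ .
\]
If $\chi_j(P)>0$, then $\gamma_j/2<g(P)<3\gamma_j/2$. So at most three layers contribute at $P$, and a volume comparison bounds the number of contributing points in each. If $g(P)>0$, maximality gives a point $P_j$ in the layer of $P$ with $|P-P_j|\le\eta\gamma_j/2$. For this point $\gamma_j\chi_j(P)\ge\eta\gamma_j^2/2\ge\eta g(P)^2/8$. This proves (a).

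By Lemma~\ref{lem:dir}, choose $v_j$ and $\iota_j$ with $\iota_j(|A'_jv_j|-|A_jv_j|)\ge2\eta\gamma_j$. Put $\ell_j:=|A_jv_j|+|A'_jv_j|$, so that $\ell_j\ge2\eta\gamma_j$. If $\chi_j(P)>0$, then $u:=|Av_j|$ and $u':=|A'v_j|$ satisfy
\[
\iota_j(u'-u)\ge\eta\gamma_j,\qquad \ell_j/2\le u+u'\le3\ell_j/2 .
\]
Now (b) follows. By the mean value theorem,
\[
\iota_j(\varphi_j(u)-\varphi_j(u'))\ge e^{-9/8}\,\frac{|u'^2-u^2|}{2\ell_j}\ge\frac{e^{-9/8}}{4}\,\eta\gamma_j,
\]
which is (c).
\end{proof}

\begin{lem}\label{lem:vol}
In both settings, $\E_\nu g_t^2\le C\ep(1-t)^{-1/2}$ for $t<1$. Hence $\E_\nu\int_0^1g_t^2\,dt\le C\ep$.
\end{lem}

\begin{proof}
Fix $t<1$, and write $\chi_j(x)$ for $\chi_j(\sigma_t(x),\sigma'_t(x))$. Given time steps $\delta_j\in(0,1-t]$, define
\[
f:=\sum_j\iota_j\chi_jq_j,\qquad
q_j(x):=\ell_j\cos\Big(\frac{v_j\cdot(x_{t+\delta_j}-x_t)}{\ell_j\sqrt{\delta_j}}\Big)-\varphi_j(|\sigma_t(x)v_j|).
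\]

\emph{Step 1: the means of $f$.} By \eqref{eq:mom}, under $\mu$ the increment $X_{t+\delta}-X_t$ differs from $\sigma_t(B_{t+\delta}-B_t)$ by at most $C\Lambda(X^t)\delta$ in conditional $L^1$-norm. The map $u\mapsto\ell_j\cos(u/\ell_j)$ is $1$-Lipschitz, and its mean under $\mathcal N(0,u^2)$ is $\varphi_j(u)$. The same argument applies under $\nu$ with $\sigma'_t$. Therefore
\[
\E_\mu[q_j|\F_t]=O\big(\Lambda\sqrt{\delta_j}\big),\qquad
\E_\nu[q_j|\F_t]=\varphi_j(|\sigma'_tv_j|)-\varphi_j(|\sigma_tv_j|)+O\big(\Lambda\sqrt{\delta_j}\big),
\]
with constants independent of $j$. Since $\chi_j$ is $\F_t$-measurable, Lemma~\ref{lem:tents}(a) and (c) give
\begin{equation}\label{eq:means}
c\,\E_\nu g_t^2\le\E_\mu f-\E_\nu f+C\,(\E_\mu+\E_\nu)\Big[\Lambda\sum_j\chi_j\sqrt{\delta_j}\Big].
\end{equation}

\emph{Step 2: the regularity of $f$.} Write
\[
f(x)-f(y)=\sum_j\iota_j(\chi_j(x)-\chi_j(y))\,q_j(x)+\sum_j\iota_j\chi_j(y)\,(q_j(x)-q_j(y)).
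\]
The first sum has at most $C$ nonzero terms. In each of them $|q_j|\le2\ell_j\le C(\Lambda(x)+\Lambda(y))$, by Lemma~\ref{lem:tents}(b). In the second sum, $|q_j(x)-q_j(y)|\le C\delta_j^{-1/2}Z_{t,t+\delta_j}(x,y)$, because $\varphi_j$ is $1$-Lipschitz. Hence
\begin{equation}\label{eq:lipf}
|f(x)-f(y)|\le C\Big(\Lambda(x)+\Lambda(y)+\sum_j\frac{\chi_j(y)}{\sqrt{\delta_j}}\Big)\sup_jZ_{t,t+\delta_j}(x,y).
\end{equation}

\emph{Step 3: setting (I).} Take every $\delta_j$ equal to $\delta:=\min(\ep,1-t)$, and use the coupling for the times $t$ and $t+\delta$. Let $m:=(\E_\nu g_t^2)^{1/2}$. Then $m\le C$ and $(\E_\mu g_t^2)^{1/2}\le m+C\ep$. Since $\sum_j\chi_j\le Cg_t$, the bounds \eqref{eq:means} and \eqref{eq:lipf} and the Cauchy--Schwarz inequality give
\[
cm^2\le C\ep\Big(1+\frac m{\sqrt\delta}\Big)+C\sqrt\delta\,(m+\ep)\le\frac{C\ep}{\sqrt{1-t}}+Cm\sqrt\ep .
\]
Young's inequality completes this case.

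\emph{Step 4: setting (II).} Take $\delta_j:=\min(\theta^2\gamma_j^2,1-t)$ with $\theta\in(0,1)$. Since $g_t^2$ is $C$-Lipschitz on $\C$, the last term of \eqref{eq:means} is at most
\[
C\theta\,(\E_\mu g_t^2+\E_\nu g_t^2)\le C\theta\,(\E_\nu g_t^2+\ep).
\]
Fix $\theta$, depending only on $d$ and $L$, so small that $C\theta\,\E_\nu g_t^2$ can be absorbed on the left. By Lemma~\ref{lem:tents}(b), $\chi_j/\sqrt{\delta_j}\le\theta^{-1}+C(1-t)^{-1/2}$. So \eqref{eq:lipf} shows that $f$ is $C(1-t)^{-1/2}$-Lipschitz on $\C$. Thus $\E_\mu f-\E_\nu f\le C\ep(1-t)^{-1/2}$, and the claim follows.
\end{proof}

\subsubsection*{The drift}

In this part, $L^2$-norms of coefficients are taken under $\nu$. Put
\[
V_n:=\sum_{k=0}^{2^n-1}\E_\nu|G_{(k+1)2^{-n}}-G_{k2^{-n}}|^2 .
\]
For dyadic $t$, the value $G_t$ is a sum of at most one dyadic increment from each level. Since $G$ is continuous, Minkowski's inequality gives
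\begin{equation}\label{eq:chain}
(\E_\nu\|G\|^2)^{1/2}\le\sum_{n\ge0}\sqrt{V_n}.
\end{equation}

\begin{lem}\label{lem:driftI}
In setting (I), $\E_\nu\int_0^1|h_t|^2dt\le C\ep^{2/3}$ and $\E_\nu\|G\|^2\le C\ep$.
\end{lem}

\begin{proof}
The process $N:=X-\int_0^\cdot b_u\,du$ is a $\mu$-martingale, and $N+G$ is a $\nu$-martingale. For $s<t$ and $\tau:=t-s$, consider
\[
\Phi:=\int_s^th_r\cdot(N_t-N_r)\,dr=\int_s^th_r\cdot(X_t-X_r)\,dr-\int_s^t\!\!\int_r^th_r\cdot b_u\,du\,dr .
\]
Then $\E_\mu\Phi=0$ and $\E_\nu\Phi=-\E_\nu\int_s^th_r\cdot(G_t-G_r)\,dr=-\frac12\E_\nu|G_t-G_s|^2$.

Each integrand on the right involves only two times. We have
\[
|h_r(x)\cdot(x_t-x_r)-h_r(y)\cdot(y_t-y_r)|\le CZ_{r,t}(x,y)\big(|x_t-x_r|+|h_r(y)|\big).
\]
So the means of $h_r\cdot(X_t-X_r)$ under $\mu$ and $\nu$ differ by at most $C\ep(\sqrt\tau+\|h_r\|_2)$. In the same way, the means of $h_r\cdot b_u$ differ by at most $C\ep$. Hence
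\[
\E_\nu|G_t-G_s|^2\le C\ep\Big(\tau^{3/2}+\int_s^t\|h_r\|_2\,dr\Big).
\]
Let $H^2:=\E_\nu\int_0^1|h_t|^2dt$ and $\tau=2^{-n}$. We have three inequalities:
\[
V_n\le C\ep(\sqrt\tau+H),\qquad V_n\le\tau H^2,\qquad H^2\le2V_n/\tau+C\tau .
\]
The first follows by summing the previous bound, and the second is the Cauchy--Schwarz inequality. The third holds because, by \eqref{eq:mom}, $h_r$ is within $C\sqrt\tau$ in $L^2$ of its average over the dyadic interval containing $r$.

Choose $\tau\in[\ep^{2/3}/2,\ep^{2/3}]$. The first and third inequalities give $H^2\le C\ep^{2/3}+C\ep^{1/3}H$, so $H\le C\ep^{1/3}$. Now use the first inequality when $\tau\ge\ep^{2/3}$ and the second when $\tau<\ep^{2/3}$. In both cases $V_n\le C\ep\sqrt\tau$, and \eqref{eq:chain} finishes the proof.
\end{proof}

The functional $\Phi$ is not globally Lipschitz, so it cannot be used with $\W_1$. We replace $N$ by a bounded martingale whose frequency depends on the time scale.

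\begin{lem}\label{lem:driftII}
In setting (II), $\E_\nu\|G\|^2\le C\ep$.
\end{lem}

\begin{proof}
It suffices to treat one coordinate. In this proof, $X,b,h,G$ denote that coordinate of the corresponding vectors, and $a,a'$ denote the corresponding diagonal entries of $\sigma^2,\sigma'^2$. Thus $|a-a'|\le2Lg$. Put $m_\lambda(u):=\E_\nu(|h_u|-\lambda)_+^2$.

\emph{Step 1.} We claim that for $s<t$, $\tau:=t-s$ and $\sqrt\tau\le\lambda\le2L$,
\begin{equation}\label{eq:window}
\E_\nu|G_t-G_s|^2\le C\tau\Big(\lambda\ep+\int_s^t\big(m_\lambda(u)+\lambda^{-2}\,\E_\nu g_u^2\big)\,du\Big).
\end{equation}
Let $k_u$ be $h_u$ truncated to $[-\lambda,\lambda]$, and put
\[
e_u:=\exp(iX_u/\lambda),\qquad K_u:=\int_s^ue_rk_r\,dr,\qquad
N_u:=-i\lambda e_u-\int_0^ue_r\Big(b_r+\frac{ia_r}{2\lambda}\Big)dr .
\]
By It\^o's formula, $N$ is a $\mu$-martingale, and $N+\int_0^\cdot e_u\big(h_u+\frac{i(a_u-a'_u)}{2\lambda}\big)du$ is a $\nu$-martingale. For $w\in[s,t]$ let
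\[
\Phi_w:=\int_s^w\bar e_rk_r(N_w-N_r)\,dr
=\int_s^w\Big[-i\lambda k_r(\bar e_re_w-1)-\int_r^wk_r\bar e_re_u\Big(b_u+\frac{ia_u}{2\lambda}\Big)du\Big]dr .
\]
The functional $k_r\bar e_re_u$ is bounded by $\lambda$ and is $C$-Lipschitz on $\C$. The bound and the Lipschitz constant of $b_u+ia_u/(2\lambda)$ are at most $C/\lambda$. So the square bracket has Lipschitz constant at most $C\lambda+C\tau/\lambda\le C\lambda$. Since $\E_\mu\Phi_w=0$, it follows that $|\E_\nu\Phi_w|\le C\tau\lambda\ep$.

On the other hand, Fubini's theorem gives
\[
\E_\nu\Phi_w=-\E_\nu\int_s^w\bar K_ue_u\Big(h_u+\frac{i(a_u-a'_u)}{2\lambda}\Big)du,
\qquad\text{and}\qquad
\operatorname{Re}\int_s^w\bar K_ue_uk_u\,du=\tfrac12|K_w|^2 .
\]
Put $\Theta_u:=|h_u-k_u|+Lg_u/\lambda$ and $\kappa:=\sup_{s\le w\le t}\|K_w\|_2$. The last two facts yield $\frac12\kappa^2\le C\tau\lambda\ep+\kappa\int_s^t\|\Theta_u\|_2\,du$, and hence
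\[
\kappa^2\le C\tau\lambda\ep+C\tau\int_s^t\E_\nu\Theta_u^2\,du .
\]
It remains to remove the phase. Integration by parts gives
\[
\int_s^tk_u\,du=\bar e_tK_t-\int_s^tK_u\,d\bar e_u,\qquad
d\bar e_u=\bar e_u\Big(-\frac i\lambda\,dX_u-\frac{a'_u}{2\lambda^2}\,du\Big)\quad\text{under }\nu.
\]
By It\^o's isometry, $\|\int_s^tk_u\,du\|_2\le C\kappa(1+\sqrt\tau/\lambda+\tau/\lambda^2)\le C\kappa$. Finally, $|h_u-k_u|=(|h_u|-\lambda)_+$, so $\E_\nu|\int_s^t(h_u-k_u)\,du|^2\le\tau\int_s^tm_\lambda(u)\,du$. This proves \eqref{eq:window}.

\emph{Step 2.} Take $\lambda=2L$ in \eqref{eq:window}, so that $m_\lambda=0$. Lemma~\ref{lem:vol} gives
\begin{equation}\label{eq:crude}
\E_\nu|G_t-G_s|^2\le C\ep\,(t-s)\qquad\text{for all }s<t.
\end{equation}
By \eqref{eq:mom}, there is $C_1\ge1$ with $|\E_\nu[G_{u+\tau}-G_u|\F_u]-\tau h_u|\le C_1\tau^{3/2}$. Given $\lambda\in(0,1]$ and $u\le1-\lambda^2$, take $\tau=(\lambda/C_1)^2$. Then $(|h_u|-\lambda)_+\le\tau^{-1}|\E_\nu[G_{u+\tau}-G_u|\F_u]|$, and \eqref{eq:crude} yields
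\begin{equation}\label{eq:tail}
m_\lambda(u)\le C\ep\lambda^{-2}\qquad\text{for }u\le1-\lambda^2 .
\end{equation}

\emph{Step 3.} Let $\tau=2^{-n}$ and $\lambda=\tau^{1/3}$. For the dyadic intervals of length $\tau$ inside $[0,1-\lambda^2]$, use \eqref{eq:window}, \eqref{eq:tail} and Lemma~\ref{lem:vol}. For the remaining intervals, of which there are at most $\lambda^2/\tau+1$, use \eqref{eq:crude}. This gives
\[
V_n\le C\ep\,(\lambda+\tau\lambda^{-2}+\lambda^2+\tau)\le C\ep\,2^{-n/3}.
\]
We conclude by \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w:=\W_2(\mu,\nu)$ in general, and $w:=\sup_{s,t}\W_2(\mu_{s,t},\nu_{s,t})$ in the Markov case. In the Markov case $Z_{s,t}(x,y)\le C(|x_s-y_s|+|x_t-y_t|)$, and every coupling of two-time marginals extends to a coupling of paths by gluing. So in both cases there is $C_0=C_0(d,L)$ such that setting (I) applies to every $\ep\in(C_0w,1]$.

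If $C_0w\ge1$, the theorem follows from \eqref{eq:mom} and the product coupling, which is bicausal. Otherwise, Lemmas~\ref{lem:vol} and~\ref{lem:driftI} and Proposition~\ref{prop:sync} give $\AW_2(\mu,\nu)^2\le C\ep$ and $\AWC(\mu,\nu)^2\le C\ep^{2/3}$. Let $\ep\downarrow C_0w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W1}]
Let $p\ge2$. Since $\|G\|$ and $g$ are bounded by $2L$, the right side of \eqref{eq:syncp} is at most $C_p\,\E_\nu[\|G\|^2+\int_0^1g_t^2\,dt]$. By Lemmas~\ref{lem:vol} and~\ref{lem:driftII}, this is at most $C_p\W_1(\mu,\nu)$. For $p<2$, use $\AW_p\le\AW_2$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:energy}}

Let $1/\delta$ be an integer. Write $t_k:=k\delta$ and $\Delta_kx:=x_{t_{k+1}}-x_{t_k}$, and put $\underline t:=t_k$ for $t\in[t_k,t_{k+1})$. By Doob's inequality, every $\nu\in\I$ satisfies
\begin{equation}\label{eq:osc}
\sum_k\E_\nu\|X^{t_{k+1}}-X^{t_k}\|^2\le8Q(\nu).
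\end{equation}

A \emph{step pair} $(\bar b,\bar\sigma)$ takes values in $\R^d\times\Sp$, and on each $[t_k,t_{k+1})$ it equals a bounded continuous function $(\bar b_k,\bar\sigma_k)$ of $x^{t_k}$. It remains a step pair when the grid is refined. Step pairs are dense in $L^2(dt\otimes\mu)$ among progressively measurable pairs with values in $\R^d\times\Sp$. This follows from the density of elementary processes, after projecting onto the convex set $\Sp$.

\begin{lem}[Energy identity]\label{lem:id}
Let $(\bar b,\bar\sigma)$ be a step pair with $\bar\sigma\ge\eta I$ for some $\eta>0$, and let $\Pi:=I-\bar\sigma^{-1}$. Every $\nu\in\I$ satisfies $J(\nu)=\bar D(\nu)+\E_\nu\Psi-R(\nu)$, where
\begin{align*}
\bar D(\nu)&:=\E_\nu\int_0^1\Big(|\beta_t-\bar b_t|^2+\tr\big[\bar\sigma_t^{-1}(\rho_t-\bar\sigma_t)^2\big]\Big)dt,\\
\Psi(x)&:=\sum_k\Big(2\bar b_k\cdot\Delta_kx+\Delta_kx\cdot\Pi_k\Delta_kx+\delta\big(d-|\bar b_k|^2-\tr\bar\sigma_k\big)\Big),\\
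R(\nu)&:=2\,\E_\nu\int_0^1(X_t-X_{\underline t})\cdot\Pi_t\beta_t\,dt .
\end{align*}
Moreover, $|R(\nu)|\le6\sup|\Pi|\,\sqrt\delta\,Q(\nu)$.
\end{lem}

\begin{proof}
Expanding the squares gives
\[
|\beta|^2+|\rho-I|^2=|\beta-\bar b|^2+\tr[\bar\sigma^{-1}(\rho-\bar\sigma)^2]+2\bar b\cdot\beta+\tr(\Pi\rho^2)+d-|\bar b|^2-\tr\bar\sigma .
\]
We have $\E_\nu[\bar b_k\cdot\Delta_kX]=\E_\nu\int_{t_k}^{t_{k+1}}\bar b_k\cdot\beta_t\,dt$. By It\^o's formula,
\[
\E_\nu[\Delta_kX\cdot\Pi_k\Delta_kX]=\E_\nu\int_{t_k}^{t_{k+1}}\big(\tr(\Pi_k\rho_t^2)+2(X_t-X_{t_k})\cdot\Pi_k\beta_t\big)\,dt .
\]
The stochastic integral has mean zero because $\|X\|\,(\tr\langle M\rangle_1)^{1/2}$ is integrable. Summing over $k$ gives the identity. The bound on $R$ follows from \eqref{eq:osc} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
Proposition~\ref{prop:cpl}(a) and Minkowski's inequality give $\W_2\le\sqrt5\,\AWC$ and $|\sqrt{J(\mu)}-\sqrt{J(\nu)}|\le\sqrt2\,\AWC(\mu,\nu)$. This proves necessity.

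Conversely, assume that $\W_2(\mu,\nu_n)\to0$ and $J(\nu_n)\to J(\mu)$. Then $\sup_nQ(\nu_n)<\infty$. Let $(b,\sigma)$ be the coefficients of $\mu$. In this proof, $C$ depends on $d$ and $\mu$. For a step pair $(\phi,\psi)$, put
\[
D_{\phi,\psi}(\nu):=\E_\nu\int_0^1\big(|\beta_t-\phi_t|^2+|\rho_t-\psi_t|^2\big)\,dt .
\]

\emph{Step 1: $D_{\phi,\psi}(\nu_n)\to D_{\phi,\psi}(\mu)$ for every step pair.} Given $\eta\in(0,1)$, choose a step pair $(\bar b,\hat\sigma)$ with $D_{\bar b,\hat\sigma}(\mu)\le\eta^2$, and put $\bar\sigma:=\hat\sigma+\eta I$. Since
\[
|\rho-\bar\sigma|^2/|\bar\sigma|\le\tr[\bar\sigma^{-1}(\rho-\bar\sigma)^2]\le|\rho-\bar\sigma|^2/\eta,
\]
we have $\bar D(\mu)\le C\eta$. For a fixed grid, $\Psi$ is continuous with at most quadratic growth, so $\E_{\nu_n}\Psi\to\E_\mu\Psi$. Refining the grid leaves $\bar D$ unchanged and makes $R(\mu)$ and $\sup_n|R(\nu_n)|$ arbitrarily small. By Lemma~\ref{lem:id}, $\bar D(\nu_n)\to\bar D(\mu)$.

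Also $\E_{\nu_n}\int_0^1|\bar\sigma_t|\,dt\to\E_\mu\int_0^1|\bar\sigma_t|\,dt\le C$. The Cauchy--Schwarz inequality now gives
\[
\limsup_{n\to\infty}\E_{\nu_n}\int_0^1\big(|\beta_t-\bar b_t|+|\rho_t-\bar\sigma_t|\big)\,dt\le C\sqrt\eta,
\]
and the same bound holds under $\mu$.

The difference $D_{\phi,\psi}(\nu)-J(\nu)$ is the $dt\otimes\nu$-integral of an affine function of $(\beta,\rho)$, whose coefficients are bounded and continuous in the path and do not depend on $\eta$. Replace $(\beta,\rho)$ by $(\bar b,\bar\sigma)$ in this function, let $n\to\infty$, and then let $\eta\to0$. This shows that $D_{\phi,\psi}(\nu_n)-J(\nu_n)\to D_{\phi,\psi}(\mu)-J(\mu)$, and Step 1 follows.

\emph{Step 2: the synchronous couplings approach the diagonal.} Let $(X^n,Y^n,B^n)$ be the synchronous coupling of $\mu$ and $\nu_n$, with $X^n=F(B^n)$. These triples are tight. Let $(X,Y,B)$ be a weak limit along a subsequence. Then $X=F(B)$, $Y\sim\mu$, and $B$ is a Brownian motion in the filtration of the triple.

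For a step pair, the map $\Gamma(y,w):=y-\int_0^\cdot\phi_t(y)\,dt-\int_0^\cdot\psi_t(y)\,dw_t$ is continuous on $\C^2$. Doob's inequality gives $\E\|\Gamma(Y^n,B^n)\|^2\le8D_{\phi,\psi}(\nu_n)$. By Step 1 and Fatou's lemma, $\E\|\Gamma(Y,B)\|^2\le8D_{\phi,\psi}(\mu)$. Letting $(\phi,\psi)\to(b,\sigma)$ in $L^2(dt\otimes\mu)$ shows that $Y$ solves \eqref{eq:sde} driven by $B$. Pathwise uniqueness gives $Y=X$. Hence $(X^n,Y^n)$ converges weakly to $(X,X)$ along the whole sequence.

\emph{Step 3: conclusion.} For any step pair, the cost of the $n$-th coupling is at most
\[
3D_{\phi,\psi}(\mu)+3D_{\phi,\psi}(\nu_n)+3\,\E\int_0^1\big(|\phi_t(X^n)-\phi_t(Y^n)|^2+|\psi_t(X^n)-\psi_t(Y^n)|^2\big)\,dt .
\]
The last term tends to zero by Step 2. So $\limsup_n\AWC(\mu,\nu_n)^2\le6D_{\phi,\psi}(\mu)$, which can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pyth}]
We may assume that $w:=\W_2(\mu,\nu)>0$. Apply Lemma~\ref{lem:id} with $\bar b_k:=b(t_k,\cdot)$ and $\bar\sigma_k:=\sigma(t_k,\cdot)$. Then $\bar b_k$, $\bar\sigma_k$ and $\Pi_k$ are bounded by $C$ and are $C$-Lipschitz. Write $Q$, $\bar D$ and $D$ for $Q(\nu)$, $\bar D(\nu)$ and $D(\nu|\mu)$. Below, $\delta\le\delta_0$, where $\delta_0=\delta_0(d,L)$ is small.

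\emph{Step 1: $\bar D$ is comparable to $D$.} Since $L^{-1}I\le\bar\sigma\le LI$, the quantity $\bar D$ is within a factor $L$ of $\E_\nu\int_0^1(|\beta-\bar b|^2+|\rho-\bar\sigma|^2)\,dt$. In particular $Q\le C(1+\bar D)$. By regularity and \eqref{eq:osc},
\[
\E_\nu\int_0^1\big(|b-\bar b|^2+|\sigma-\bar\sigma|^2\big)\,dt\le C\delta Q\le C\delta(1+\bar D).
\]
For small $\delta_0$ we obtain
\begin{equation}\label{eq:DD}
D\le C(\bar D+\delta),\qquad\bar D\le C(D+\delta).
\end{equation}
Applied to $\nu=\mu$, this gives $\bar D(\mu)\le C\delta$.

\emph{Step 2: the remainder.} In $R(\nu)$, split $\beta=(\beta-\bar b)+\bar b$. By \eqref{eq:osc}, the first part contributes at most $C\sqrt{\delta Q\bar D}$. For the second part,
\[
\E_\nu[(X_t-X_{t_k})\cdot\Pi_k\bar b_k]=\E_\nu\int_{t_k}^t\beta_u\cdot\Pi_k\bar b_k\,du,
\]
so it contributes at most $C\delta\sqrt Q$. Using $Q\le C(1+\bar D)$ and Young's inequality, we get $|R(\nu)|\le\frac14\bar D+C\delta$ for small $\delta_0$. In particular $|R(\mu)|\le C\delta$.

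\emph{Step 3: the functional $\Psi$.} Let $(X,Y)$ be a $\W_2$-optimal coupling. We use the decompositions
\begin{align*}
\bar b_k(Y)\cdot\Delta_kY-\bar b_k(X)\cdot\Delta_kX&=(\bar b_k(Y)-\bar b_k(X))\cdot\Delta_kY+\bar b_k(X)\cdot\Delta_k(Y-X),\\
\Delta_kY\cdot\Pi_k(Y)\Delta_kY-\Delta_kX\cdot\Pi_k(X)\Delta_kX&=\Delta_kX\cdot(\Pi_k(Y)-\Pi_k(X))\Delta_kX\\
&\qquad+\Delta_k(Y-X)\cdot\Pi_k(Y)\Delta_k(Y+X).
\end{align*}
Summing the terms $\bar b_k(X)\cdot\Delta_k(Y-X)$ by parts, we find that $|\Psi(Y)-\Psi(X)|$ is at most
\[
C\|X-Y\|\Big(1+\sum_k\big(|\Delta_kY|+|\Delta_kX|+|\Delta_kX|^2\big)+\sum_{k\ge1}|\bar b_k(X)-\bar b_{k-1}(X)|\Big).
\]
The last factor has $L^2$-norm at most $C\sqrt{Q/\delta}$. For the terms in $Y$ this follows from \eqref{eq:osc}. For the terms in $X$ it follows from the regularity and boundedness of the coefficients of $\mu$. Therefore
\[
|\E_\nu\Psi-\E_\mu\Psi|\le Cw\delta^{-1/2}\big(1+\sqrt{\bar D}\big)\le\tfrac14\bar D+Cw\delta^{-1/2}+Cw^2\delta^{-1}.
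\]

\emph{Step 4: conclusion.} Choose $\delta\in[\frac12\delta_0w^{2/3},\delta_0w^{2/3}]$ with $1/\delta$ an integer. Subtracting the identities of Lemma~\ref{lem:id} for $\nu$ and $\mu$ gives
\[
|J(\nu)-J(\mu)-\bar D|\le\tfrac12\bar D+Cw^{2/3}.
\]
The theorem now follows from \eqref{eq:DD} and \eqref{eq:syncD}.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:sharp}}\label{app:ex}

Parts (a) and (d) use a common construction. Let $\phi(t):=\sqrt{24}\,(t-\frac12)_+$, so that $\int_0^1\phi^2\,dt=1$, and let $\Phi(t):=\int_0^t\phi\,ds$. Let $\psi:\R\to[-1,1]$ be $1$-Lipschitz. The coefficients $b(t,x)=\phi(t)\psi(x_{t\wedge1/2})$ and $\sigma=1$ are boundedly regular with $L=5$. The solution is $X=B+\psi(B_{1/2})\Phi$, and we call its law $\mu$. Under a bicausal coupling of $\mu$ and $\Wie$, the conditional mean of $(X-Y)_1-(X-Y)_{1/2}$, given the joint past at time $\frac12$, is $\Phi(1)\psi(X_{1/2})$. By Jensen's inequality,
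\begin{equation}\label{eq:lower}
\AW_p(\mu,\Wie)\ge\tfrac12\Phi(1)\,\|\psi(B_{1/2})\|_p .
\end{equation}

\medskip\noindent(a) Take $\psi(u)=\ep\sin(u/\ep)$. Then \eqref{eq:lower} gives $\AW_1(\mu,\Wie)\ge c\ep$. For the upper bound, put $\xi:=B_{1/2}$ and $\zeta:=\int_0^1\phi\,dB$. Then
\[
B_t=\xi\min(2t,1)+\zeta\Phi(t)+B^\perp_t,
\]
where $B^\perp$ is independent of $(\xi,\zeta)$, and $(\xi,\zeta)$ has density $\gamma\propto\exp(-\xi^2-\zeta^2/2)$. Consider the vector field
\[
V(\xi,\zeta):=\big(-\ep^2\zeta\cos(\xi/\ep),\ \ep\sin(\xi/\ep)+2\ep^2\xi\cos(\xi/\ep)\big).
\]
It is smooth with linear growth, and $\gamma V=(\partial_\zeta,-\partial_\xi)(\ep^2\cos(\xi/\ep)\gamma)$ is divergence free. So its flow $(\xi_u,\zeta_u)$, started at $(\xi,\zeta)$, preserves $\gamma$. Hence $Y_t:=\xi_1\min(2t,1)+\zeta_1\Phi(t)+B^\perp_t$ is a Brownian motion. By stationarity, $\|\xi_u-\xi\|_p\le C_p\ep^2$ for $u\le1$. Since $\psi$ is $1$-Lipschitz,
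\[
\|\zeta_1-\zeta-\psi(\xi)\|_p\le\int_0^1\big(\|\xi_u-\xi\|_p+2\ep^2\|\xi_u\|_p\big)\,du\le C_p\ep^2 .
\]
Comparing $Y$ with $X=B+\psi(\xi)\Phi$ gives $\W_p(\mu,\Wie)\le C_p\ep^2$.

\medskip\noindent(b) Take $b=0$ and $\sigma(t)^2=1+\ep\sin(2\pi nt)$. Since $n=\ep^{-2}$, this $\sigma$ is boundedly regular with $L=5$. Proposition~\ref{prop:cpl}(a) gives $\AW_2(\mu_\ep,\Wie)^2\ge\frac12\int_0^1(\sigma-1)^2dt\ge c\ep^2$.

An increment over an interval of length $u$ has a variance $v$ with $|v-u|\le\min(\ep u,\ep^3)\le\ep^2\sqrt u$. So $|\sqrt v-\sqrt u|\le\ep^2$. Since increments are independent and Gaussian, the bound for two-time marginals follows.

For the path-space bound, let $I_k:=[k/n,(k+1)/n]$. The functions $1$ and $\sigma$ have the same norm in $L^2(I_k)$. Let $U$ be the orthogonal operator on $L^2[0,1]$ which, on each $L^2(I_k)$, rotates $1$ to $\sigma$ in the plane they span and fixes the orthogonal complement. The operator norm of $I-U$ is at most $\ep$. Put $X_t:=\int_0^t\sigma\,dB$ and $Y_t:=\int_0^1U1_{[0,t]}\,dB$. Then $Y$ is a Brownian motion, and for $t\in I_k$,
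\[
X_t-Y_t=\int_{k/n}^t(\sigma-1)\,dB+\int_0^1(I-U)1_{[k/n,t]}\,dB .
\]
The first term is a Gaussian martingale with variance at most $\ep^4$. The second is bounded, uniformly in $t\in I_k$, by $\ep^2$ times the norm of a standard Gaussian vector in $\R^2$. A union bound over the $n$ intervals gives $\E\|X-Y\|^2\le C\ep^4\log n$.

\medskip\noindent(c) Take $b(t)=\ep\sin(2\pi nt)$ and $\sigma=1$. Then $\W_2(\mu_\ep,\Wie)\le\sup_t|\int_0^tb\,ds|\le\ep^3$. Proposition~\ref{prop:cpl}(c) gives $\AWC(\mu_\ep,\Wie)^2=J(\mu_\ep)=\ep^2/2$.

\medskip\noindent(d) Take $\psi(u)=\min((u-R)_+,1)$. Coupling $X$ with $B$ gives $\W_1(\mu,\Wie)\le C\,\mathbb P(B_{1/2}>R)$. By \eqref{eq:lower}, $\AW_p(\mu,\Wie)\ge c\,\mathbb P(B_{1/2}>R+1)^{1/p}$. Both probabilities equal $\exp(-R^2(1+o(1)))$ as $R\to\infty$, which proves the claim.\qed

\end{document}
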